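# Six reflections and a hexagon: a short proof of Kirk's theorem on the six-punctured sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirk proved that the traceless $SU(2)$ character variety of the six-punctured sphere is a double cover of $\mathbb{CP}^3$ branched over a Kummer surface, with sixteen singular points, each a cone on $S^2\times S^3$. We give a short proof. The double cover comes from one dimension count: six reflections with product $1$ have normals spanning at most three dimensions. The cones come from a chart in which the defining equation is exactly quadratic. We also identify the base with $\mathbb{CP}^3$ and the branch locus with the Kummer quartic, without using the Narasimhan–Seshadri or Narasimhan–Ramanan theorems.

## 1. Statement and background

Identify $SU(2)$ with the unit sphere $S^3\subset\mathbb H$. The traceless elements form the unit sphere $S^2$ of $\mathbb R^3=\operatorname{Im}\mathbb H$.

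Let $\Sigma$ be a sphere with six punctures $a_1,\dots,a_6$. Join a base point to the punctures by otherwise disjoint arcs $\gamma_k$, numbered so that the corresponding meridians give
$$\pi_1\Sigma=\langle x_1,\dots,x_6\mid x_1\cdots x_6=1\rangle .$$
Let $R=R(S^2,6)$ be the space of conjugacy classes of representations $\rho:\pi_1\Sigma\to S^3$ with all $\rho(x_k)\in S^2$. It contains the abelian locus $R_{\rm ab}$. It also contains the *binary dihedral locus* $R_B$, where the $\rho(x_k)$ lie on a common great circle of $S^2$.

Let $F_2$ be the genus two surface that doubly covers the sphere, branched at the $a_k$. Its character variety $R(F_2)=\operatorname{Hom}(\pi_1F_2,S^3)/\text{conjugation}$ contains the central and abelian loci
$$R(F_2)_{\rm cen}\subset R(F_2)_{\rm ab}\cong T^4/\pm1 .$$

Put $\rho_0(x_k)=(-1)^{k+1}\mathbf i$. On words of even length, $\rho_0$ takes the values $\pm1$. The pointwise product $\rho_0\rho$ is therefore a representation of the subgroup of even words. It kills each $x_k^2$, so it descends to $\pi_1F_2$. This defines Kirk's map
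$$\tilde p:R\to R(F_2).$$
(In [K] the reference representation is written $x_k\mapsto\mathbf i$, which needs a sign change because $\mathbf i^6=-1$. Another abelian choice of $\rho_0$ multiplies $\tilde p$ by a central character and does not affect the statement.)

**Theorem** ([K, Theorem 1]).

1. *The map $\tilde p$ is a 2-fold branched cover. Its branch set is $R_B$ upstairs and $R(F_2)_{\rm ab}$ downstairs.*
2. *The singular set of $R$ is $R_{\rm ab}$. It has 16 points and equals $\tilde p^{-1}(R(F_2)_{\rm cen})$.*
3. *Each singular point has a neighborhood homeomorphic to a cone on $S^2\times S^3$.*
4. *There is a homeomorphism $R(F_2)\cong\mathbb{CP}^3$ taking $R(F_2)_{\rm ab}$ onto a Kummer quartic $K$, and $R(F_2)_{\rm cen}$ onto its 16 nodes. Thus $R$ doubly covers $\mathbb{CP}^3$, branched over $K$, and its singular points are the preimages of the nodes.*

We prove (1) in the following precise form. The map $\tilde p$ is the quotient by the involution $\alpha$ that negates every $\rho(x_k)$, and the fixed set of $\alpha$ is $R_B$. Near points of $R_B\setminus R_{\rm ab}$ and of $R_{\rm ab}$, respectively, $\tilde p$ is topologically equivalent to
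$$\mathbb R^4\times\mathbb C\to\mathbb R^4\times\mathbb C,\qquad (y,w)\mapsto(y,w^2),\tag{A}$$
$$\{w^2=y_3^2-y_1y_2\}\subset\mathbb C^3\times\mathbb C\to\mathbb C^3,\qquad (y,w)\mapsto y.\tag{B}$$

### Previous proofs

Kirk [K] proves surjectivity of $\tilde p$ by a quaternion identity and a case analysis over six commutators. A second case analysis finds the fibers. For (3) he computes a Hessian, applies the Morse lemma, and invokes the classification of free circle actions on $S^3\times S^3$. For (4) he quotes Narasimhan–Seshadri [NS] and Narasimhan–Ramanan [NR].

Herald and Kirk [HK] recently revisited the subject. They reprove that $R/\alpha\cong R(F_2)$ and use Morse theory to identify the links with the unit tangent bundle of $S^3$. They obtain $R(F_2)\cong\mathbb{CP}^3$ from an analysis of a trace function and Wall's classification of 6-manifolds. Choi [C] gave an earlier proof of that homeomorphism avoiding [NS]. For the double cover in the language of holomorphic bundles, see Kumar [Ku] and Heu–Loray [HL].

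### What is new

The contribution is the proof.

- In §2, one dimension count gives surjectivity, the fibers and all the special loci, with no case analysis.
- In §3, an explicit chart gives the cone and the model (B). It needs no Hessian, Morse lemma or classification theorem.
- In §4, we prove (4), including the quartic. The inputs are the splitting of vector bundles on $\mathbb{CP}^1$, basic complex analysis, invariance of domain and the classical description of $K$. No stability theory or moduli space of bundles is used.

A reader who quotes (4) from [NS, NR], as Kirk does, needs only §§2–3.

Several ingredients are borrowed. Describing characters by points of $S^3$ modulo $SO(4)$ is due to Fan and Whang [FW], for surfaces with boundary. The count in Lemma 1 is a case of an argument of Scott [S]. Viewing representations as spherical polygons is standard; see [KK]. Passing from orthogonal bundles to isotropic subspaces of a pencil of quadrics is an idea of Desale–Ramanan, Ramanan and Bhosle [DR, R, B]. The open-and-closed argument in §4 follows the strategy of [NS]. No theorem of these papers is assumed.

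## 2. Six reflections: the double cover

We write $q\cdot q'=\operatorname{Re}(\bar qq')$ for the Euclidean product on $\mathbb H$. Recall that $SO(4)$ consists of the maps $q\mapsto gq\bar h$ with $g,h\in S^3$, and $SO(3)$ of those with $g=h$. Put
$$Y=\{v\in(S^3)^6:\ v_1\bar v_2v_3\bar v_4v_5\bar v_6=1=\bar v_1v_2\bar v_3v_4\bar v_5v_6\},\qquad X=Y\cap(S^2)^6 .$$
The set $Y$ is $SO(4)$-invariant. The *rank* of $v$ is the dimension of the real span of $v_1,\dots,v_6$.

For imaginary $v_k$ the two equations coincide. Setting $v_k=(-1)^{k+1}\rho(x_k)$ therefore gives
$$R=X/SO(3).$$

The complement of the arcs $\gamma_k$ in the sphere is a disc. Taking preimages gives a cell structure on $F_2$ with two vertices, six edges $e_k$ from the first vertex to the second, and two faces. The faces are attached along the two lifts of $x_1\cdots x_6$, namely
$$e_1e_2^{-1}e_3e_4^{-1}e_5e_6^{-1}\quad\text{and}\quad e_1^{-1}e_2e_3^{-1}e_4e_5^{-1}e_6 .$$
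Collapsing $e_1$ shows that $\operatorname{Hom}(\pi_1F_2,S^3)=\{v\in Y:v_1=1\}$. Hence
$$R(F_2)=Y/SO(4),$$
where $v$ corresponds to the representation $e_ke_1^{-1}\mapsto v_k\bar v_1$. The loop $e_ke_1^{-1}$ is homotopic to the lift of $x_kx_1^{-1}$, and $(\rho_0\rho)(x_kx_1^{-1})=v_k\bar v_1$. So **$\tilde p$ is induced by the inclusion $X\subset Y$.**

**Lemma 1.** *Let $v\in Y$, and let $s_k$ be the reflection of $\mathbb H$ in $v_k^\perp$. Then $s_1\cdots s_6=1$, and $v$ has rank $r\le3$.*

*Proof.* We have $s_kq=q-2(q\cdot v_k)v_k=-v_k\bar qv_k$. Therefore
$$s_1\cdots s_6\,q=(v_1\bar v_2v_3\bar v_4v_5\bar v_6)\;q\;\overline{(\bar v_1v_2\bar v_3v_4\bar v_5v_6)}=q .$$
Put $c_k(q)=v_k\cdot(s_{k+1}\cdots s_6\,q)$. As we apply $s_6,\dots,s_1$ to $q$ in turn, $s_k$ moves the point by $-2c_k(q)v_k$. The point returns to $q$, so $\sum c_k(q)v_k=0$.

If all $c_k(q)$ vanish, the point never moves, and $q$ is orthogonal to every $v_k$. So $q\mapsto(c_k(q))_k$ embeds the span of the $v_k$ into the space of linear relations among them. Thus $r\le 6-r$. ∎

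**Proposition 2.** *The map $\tilde p$ induces a homeomorphism $R/\alpha=X/O(3)\cong R(F_2)$. Moreover,*
$$\operatorname{Fix}\alpha=R_B=\{\text{rank}\le2\}=\tilde p^{-1}(R(F_2)_{\rm ab}),$$
$$R_{\rm ab}=\{\text{rank}=1\}=\tilde p^{-1}(R(F_2)_{\rm cen}),$$
*and $R_{\rm ab}$ has 16 points.*

*Proof.* By Lemma 1, each $v\in Y$ has a unit normal $n$. Then $(v_k\bar n)_k$ lies in $X$, so $\tilde p$ is onto.

Two tuples in $X$ that are $SO(4)$-equivalent have the same Gram matrix, so they are $O(3)$-equivalent. Conversely, every element of $O(3)$ extends to an element of $SO(4)$. So $X/O(3)\to Y/SO(4)$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. Also $X/O(3)=R/\alpha$, since $O(3)=SO(3)\times\{\pm1\}$.

The class of $v\in X$ is fixed by $\alpha$ exactly when an orientation-reversing element of $O(3)$ fixes every $v_k$. This happens exactly when $r\le2$, which is the condition defining $R_B$.

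Imaginary quaternions commute exactly when they are parallel, so $R_{\rm ab}=\{r=1\}$. Its points are given by $v_k=\varepsilon_kv_1$, with signs satisfying $\varepsilon_2\cdots\varepsilon_6=1$. There are 16 choices.

Finally, the image of $\tilde p[v]$ is generated by the $v_k\bar v_1$. These span an $r$-dimensional space containing $1$, so their imaginary parts span a space of dimension $r-1$. They therefore commute exactly when $r\le2$, and are central exactly when $r=1$. ∎

## 3. A hexagon: the local structure

### Rank at least two

The set $X$ is the fiber over $-1$ of the product map $(S^2)^6\to S^3$. If $r\ge2$, then $v_k\ne\pm v_{k+1}$ for some $k\le5$.

The tangent vectors to $S^2$ at $v_k$ and $v_{k+1}$ are $v_k\beta$ and $\beta'v_{k+1}$, where $\beta,\beta'\in\mathbb R^3$, $\beta\perp v_k$ and $\beta'\perp v_{k+1}$. The corresponding derivative of the product is
$$v_1\cdots v_k\,(\beta+\beta')\,v_{k+1}\cdots v_6 .$$
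Two distinct planes span $\mathbb R^3$, so the product map is a submersion at $v$. Since $SO(3)$ acts freely on such tuples, $R\setminus R_{\rm ab}$ is a smooth manifold of dimension $12-3-3=6$.

On this manifold $\alpha$ is a smooth involution. By Proposition 2, its fixed set is homeomorphic to $R(F_2)_{\rm ab}\setminus R(F_2)_{\rm cen}$, which is a 4-manifold. Linearizing $\alpha$ at a fixed point gives $(y,w)\mapsto(y,-w)$ on $\mathbb R^4\times\mathbb C$. This is model (A).

### Rank one

Consider hexagons $q_0,\dots,q_5\in S^3$ with $q_{k-1}\perp q_k$, indices modulo 6. The formula $\rho(x_k)=\bar q_{k-1}q_k$ identifies $R$ with the space of such hexagons modulo $SO(4)$. The inverse is $q_k=\rho(x_1\cdots x_k)$. The involution $\alpha$ becomes $q_k\mapsto(-1)^kq_k$.

Sign changes of the $q_k$ commute with $\alpha$ and permute the abelian classes transitively. So it suffices to study $\rho_0$, whose hexagon is $(1,\mathbf i,1,\mathbf i,1,\mathbf i)$. Let $U\subset R$ be its $\alpha$-invariant open neighborhood defined by
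$$q_0\cdot q_2>0,\qquad q_0\cdot q_4>0,\qquad q_1\cdot q_3>0,\qquad q_1\cdot q_5>0 .$$

Write $\mathbb H=\mathbb R\oplus\mathbb R\oplus\mathbb C$, and rotate so that $q_0=(1,0,0)$ and $q_1=(0,1,0)$. The remaining freedom is the circle $S^1$ acting on $\mathbb C$. After positive rescaling, the other vertices are uniquely of the form
$$q_2=(1,0,\zeta_2),\quad q_3=(\sigma,1,\zeta_3),\quad q_4=(1,\tau,\zeta_4),\quad q_5=(0,1,\zeta_5).$$
The three remaining orthogonality conditions, with real dot products, are
$$\sigma+\zeta_2\cdot\zeta_3=0,\qquad \sigma+\tau+\zeta_3\cdot\zeta_4=0,\qquad \tau+\zeta_4\cdot\zeta_5=0 .$$
Eliminating $\sigma$ and $\tau$ leaves the single equation
$$u\cdot u'=0,\qquad\text{where } u=(\zeta_2-\zeta_4,\ \zeta_4),\quad u'=(\zeta_3,\ \zeta_5)\in\mathbb C^2 .$$
With $\xi=u+u'$ and $\eta=u-u'$, we obtain
$$U\cong\{(\xi,\eta)\in\mathbb C^2\times\mathbb C^2:\ |\xi|=|\eta|\}/S^1,$$
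where $S^1$ acts by scalars. This is the open cone on $(S^3\times S^3)/S^1$, with vertex $\rho_0$.

Regard unit vectors $\xi,\eta$ as quaternions, with $S^1$ multiplying on the left. Then $(\xi,\eta)\mapsto(S^1\xi,\ \xi^{-1}\eta)$ gives a diffeomorphism
$$(S^3\times S^3)/S^1\cong S^2\times S^3 .$$
The vertex is not even a topological manifold point, because $H_3(U,U\setminus\{\rho_0\})\cong H_2(S^2\times S^3)\neq0$. Together with Proposition 2, this proves (2) and (3).

To compute $\alpha$ in this chart, negate $q_1,q_3,q_5$, and restore $q_1$ by the rotation $(x,y,\zeta)\mapsto(x,-y,\bar\zeta)$. With bars denoting componentwise complex conjugation, the result is
$$(u,u')\mapsto(\bar u,-\bar u'),\qquad\text{that is,}\qquad(\xi,\eta)\mapsto(\bar\eta,\bar\xi).$$

A complex $2\times2$ matrix of rank one factors as $M=\xi\bar\eta^{\,T}$ with $|\xi|=|\eta|$, uniquely up to $S^1$. The map $(\xi,\eta)\mapsto M$ is proper on $\{|\xi|=|\eta|\}$, so it identifies $U$ with $\{\det M=0\}$. It turns $\alpha$ into transposition. Write
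$$M=\begin{pmatrix}y_1&y_3+w\\ y_3-w&y_2\end{pmatrix}.$$
Then $U=\{w^2=y_3^2-y_1y_2\}$, and $\alpha$ is $w\mapsto-w$. This is model (B), and (1) is proved. ∎

The models (A) and (B) also show that **$R(F_2)$ is a closed topological 6-manifold.**

*Remark.* The chart gives the finer statements about links in [K] as well. In homogeneous coordinates $[u:iu']$, the link $S^2\times S^3$ is the real hypersurface $u\cdot u'=0$ in $\mathbb{CP}^3$. On it $\alpha$ is complex conjugation, and its fixed set $\mathbb{RP}^3$ is the link in $R_B$. By (B), the quotient of the link is $S^5$.

## 4. The projective space and the Kummer quartic

Take the sphere to be $\mathbb C\cup\{\infty\}$, with coordinate $t$ and all $a_k$ finite. On $\mathbb C^6$ consider the quadratic forms
$$Q(z)=\sum z_k^2,\qquad Q_a(z)=\sum a_kz_k^2 .$$
We use the classical description of the Kummer surface as the singular surface of a quadratic line complex [GH, Chapter 6, §§1–2]:

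> The 3-dimensional subspaces $L\subset\mathbb C^6$ with $Q|_L=0$ form two disjoint copies of $\mathbb{CP}^3$. In each copy, those with $\operatorname{rank}Q_a|_L\le2$ form a Kummer quartic $K$, and those with $\operatorname{rank}Q_a|_L=1$ are its 16 nodes.

By Proposition 2, part (4) follows from the next result.

**Proposition 3.** *There is a homeomorphism $[v]\mapsto L_v$ from $R(F_2)=X/O(3)$ onto one of these copies of $\mathbb{CP}^3$, with $\operatorname{rank}Q_a|_{L_v}=\operatorname{rank}v$.*

We use the maximum principle in the following form: *a bounded holomorphic section $f$ of a flat unitary bundle on $\Sigma$ is parallel.* Indeed, $\Delta|f|^2=4|df/dt|^2$. So $|f|^2$ is a bounded subharmonic function. It extends subharmonically over the punctures and is therefore constant, which forces $df/dt=0$.

*Proof of Proposition 3.*

**Construction.** Let $v\in X$ have rank $r$, and let $V\subset\mathbb C^3$ be the complex span of the $v_k$. By Lemma 1, $x_k\mapsto s_k$ defines a flat bundle $\mathcal V$ on $\Sigma$ with fiber $V$. It carries a flat Hermitian norm and a flat, nondegenerate, complex bilinear dot product.

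Along each arc $\gamma_k$, trivialize $\mathcal V$ by parallel transport from the base point, and fix a branch of $(t-a_k)^{1/2}$, independent of $v$. A holomorphic section near $a_k$ is uniquely of the form
$$f=g(t)\,(t-a_k)^{-1/2}\,v_k+h(t),\qquad h\cdot v_k=0,\tag{4.1}$$
with $g$ and $h$ single-valued and holomorphic on a punctured disc. Extend $\mathcal V$ to a holomorphic bundle $E$ on the sphere by declaring $f$ regular at $a_k$ when $g$ and $h$ are. For such $f$, put $z_k(f)=g(a_k)$.

The dot product identifies $E^*$ with the subsheaf of $E$ defined by the six conditions $z_k=0$. Hence $\deg E-\deg E^*=6$, so $\deg E=3$.

A global section of $E^*$ is bounded, hence parallel. It is then a vector of $V$ fixed by every $s_k$, hence zero. The Birkhoff–Grothendieck theorem says that a holomorphic vector bundle on $\mathbb{CP}^1$ is a sum of line bundles $\mathcal O(d)$. We conclude that
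$$E\cong\mathcal O(d_1)\oplus\dots\oplus\mathcal O(d_r),\qquad d_i\ge1,\qquad \sum d_i=3 .$$

Let $W_v$ be the space of global sections of $E$ vanishing at $\infty$. It has dimension $\sum d_i=3$, and it spans every fiber of $E(-\infty)=\bigoplus\mathcal O(d_i-1)$. The map $z=(z_1,\dots,z_6):W_v\to\mathbb C^6$ is injective, because its kernel consists of sections of $E^*$. Define
$$L_v=z(W_v).$$
This subspace depends only on the $O(3)$-orbit of $v$.

For $f\in W_v$, the function $f\cdot f$ is rational and vanishes at $\infty$. Its principal parts are given by (4.1), so
$$f\cdot f=\sum_k\frac{z_k(f)^2}{t-a_k}.\tag{4.2}$$
Write $f=f_\infty/t+O(t^{-2})$ near $\infty$. Comparing the coefficients of $t^{-1}$ and $t^{-2}$ in (4.2) gives
$$Q(z(f))=0,\qquad Q_a(z(f))=f_\infty\cdot f_\infty .$$
The vectors $f_\infty$ fill the $r$-dimensional fiber at $\infty$. Hence $Q|_{L_v}=0$ and $\operatorname{rank}Q_a|_{L_v}=r$.

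**Injectivity.** Suppose $L_v=L_{v'}=L$, and mark the objects attached to $v'$ with primes. Evaluation of sections presents both $E(-\infty)$ and $E'(-\infty)$ as quotients of the trivial bundle with fiber $L$.

By (4.2), at a finite point $t\in\Sigma$ both kernels equal the radical of the form $\sum z_k^2/(t-a_k)$ on $L$. The kernels are subbundles, so they agree everywhere. We get an isomorphism $T:E\to E'$ taking each $f\in W_v$ to the section in $W_{v'}$ with the same $z$.

By (4.2), $T$ preserves dot products. Since $W_v$ spans the fiber at $a_k$, it also preserves $z_k$ on all local sections. Apply this to the local section $(t-a_k)^{-1/2}v_k$ and to constant sections $h\perp v_k$. By (4.1),
$$Tv_k=v_k'+O(|t-a_k|^{1/2}),\qquad Th=O(1).$$
So $T$ is a bounded holomorphic section of the flat unitary bundle $\operatorname{Hom}(\mathcal V,\mathcal V')$, and is therefore parallel. At the base point it satisfies $Tv_k=v_k'$ for every $k$. Thus $v$ and $v'$ have the same Gram matrix and are $O(3)$-equivalent.

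**Continuity.** Put $\omega(t)=(1+|t|)^{-2}\prod_k|t-a_k|^{1/2}$. Then $W_v$ is the space of multivalued holomorphic maps $f:\Sigma\to\mathbb C^3$ with monodromies $s_k$ and with $\omega|f|$ bounded. Indeed, the bound forces $f(\infty)=0$ and makes the singularities of $g$ and $h$ removable. The component of $f$ orthogonal to $V$ then vanishes by Liouville's theorem.

Let $v^n\to v$ in $X$, and take any $f_n\in W_{v^n}$ with $\sup\omega|f_n|=1$. By Montel's theorem, a subsequence converges locally uniformly on the universal cover of $\Sigma$ to some $f\in W_v$.

The functions $g_n,h_n$ of (4.1) converge uniformly on a small circle about $a_k$, hence on the disc it bounds. The same holds for $tf_n$ near $\infty$. So $\sup\omega|f|=1$ and $z(f_n)\to z(f)\ne0$. Thus every limit of lines in the $L_{v^n}$ lies in $L_v$. All these spaces have dimension 3, so $L_{v^n}\to L_v$.

**Surjectivity.** We have a continuous injection from the closed 6-manifold $R(F_2)$ to $\mathbb{CP}^3\sqcup\mathbb{CP}^3$. Its image is closed by compactness and open by invariance of domain, so it is a union of components. By Proposition 2, the image contains exactly 16 subspaces with $\operatorname{rank}Q_a|_L=1$. It is therefore exactly one component, and the map is a homeomorphism onto it. ∎

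This completes the proof of the Theorem. Parts (1)–(3) do not depend on the homeomorphism chosen in (4), so they apply equally with the Narasimhan–Ramanan identification.
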